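# A short proof of Seymour's conjecture on 2-connected graphs of large pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seymour conjectured that excluding an apex-forest and an outerplanar graph as minors bounds the pathwidth of 2-connected graphs. This was proved by Dang and Thomas and, independently, by Huynh, Joret, Micek and Wood. We give a short proof that needs only the excluded forest theorem, Menger's theorem for two paths, and basic facts about blocks. The resulting bounds are slightly better than those of Huynh et al.

## 1. Introduction

Pathwidth measures how closely a graph resembles a path. A *path-decomposition* of a graph $G$ is a sequence of subsets of $V(G)$, called *bags*, such that each vertex lies in a non-empty set of consecutive bags and each edge has both ends in some bag. The *pathwidth* of $G$ is the least $p$ for which $G$ has a path-decomposition with bags of size at most $p+1$.

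Robertson and Seymour [9] showed that excluding a forest as a minor bounds the pathwidth. We use the sharp form of this theorem, due to Bienstock, Robertson, Seymour and Thomas [1]. Short proofs appear in [5, 10].

**1.1.** *If $F$ is a forest, then every graph of pathwidth at least $|V(F)|-1$ has an $F$ minor.*

More can be forced in a 2-connected graph. An *apex-forest* is a graph that becomes a forest when a suitable vertex is deleted. An *outerplanar* graph is one that has a plane drawing in which a single face is incident with every vertex. The next statement was conjectured by Seymour in 1993 (see [4]), and proved by Dang and Thomas [3] and by Huynh, Joret, Micek and Wood [7].

**1.2.** *Let $H_1$ be an apex-forest and let $H_2$ be an outerplanar graph. Then the 2-connected graphs with no $H_1$ minor and no $H_2$ minor have bounded pathwidth.*

As in both earlier proofs, it is enough to consider two particular families. Let $\Gamma_\ell$ be the complete binary tree of height $\ell$, which has $2^\ell$ leaves. Let $\Gamma_\ell^+$ consist of $\Gamma_\ell$ and one further vertex, whose neighbours are these leaves.

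Each graph $\nabla_\ell$ of the second family has an ordered pair of *terminals*. The graph $\nabla_0$ is a single edge between its terminals. To build $\nabla_{\ell+1}$, take two copies of $\nabla_\ell$ and identify the second terminal of the first copy with the first terminal of the second copy. Then join the two remaining terminals by an edge, and make them the new terminals.

**1.3.** *For each $\ell\ge1$, the 2-connected graphs with no $\Gamma_\ell^+$ minor and no $\nabla_\ell$ minor have bounded pathwidth.*

Following [7], we deduce 1.3 from 1.1 and a statement about binary trees.

**1.4.** *For each $\ell\ge1$ there is an integer $k$ such that a 2-connected graph with no $\Gamma_\ell^+$ minor and no $\nabla_\ell$ minor has no $\Gamma_k$ minor.*

We obtain $k=6\ell^2+5\ell-6$. For every $\ell\ge 1$, this is smaller than the value $9\ell^2-3\ell+1$ in [7].

Dang and Thomas rely on the Grid Minor Theorem and develop a special kind of tree-decomposition. The proof of Huynh et al. is the closest to ours. They pass to a minor-minimal graph and build a whole tree of ears in it, using a twelve-case construction. They then remove overlaps between the ears in eight further cases, and finish with two Ramsey arguments.

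We use induction on 2-connected subgraphs instead. We find two disjoint 2-connected subgraphs that still have large binary tree minors, and link them in series or in parallel. The induction hypothesis holds for *every* pair of terminals in these subgraphs, so it does not matter where the linking paths enter them. Menger's theorem therefore supplies the paths, and no tree of ears has to be maintained.

Several ingredients come from earlier work. The first paragraph of the proof of 4.2 is an observation from [7, 5.3 and 5.4]. Our series and parallel outcomes correspond to the split and nested vertices of [7], and the two-parameter induction in 5.1 follows the pattern of their Ramsey lemma for trees. Building rooted minors by series and parallel composition is a familiar technique; Chudnovsky, Codsi, Divoux, Seymour and Yepremyan [2] use it to study exclusion among series-parallel graphs.

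Section 2 introduces two operations on graphs with terminals and shows that 1.3 implies 1.2. Section 3 shows that a subgraph called a necklace gives rise to one of these operations, and Section 4 finds necklaces. The induction is carried out in Section 5.

## 2. Universality

Graphs are finite and simple, and 2-connected graphs have at least three vertices. A *model* of $H$ in $G$ is a family $(X_v: v\in V(H))$ of disjoint non-empty subsets of $V(G)$, called *branch sets*. Each branch set must induce a connected subgraph, and $G$ must have an edge between $X_u$ and $X_v$ whenever $uv\in E(H)$. Thus $H$ is a minor of $G$ exactly when $G$ has a model of $H$.

A *network* $(G,s,t)$ is a connected graph $G$ with an ordered pair $(s,t)$ of distinct vertices, its *terminals*. Write $(H,x,y)\preceq(G,s,t)$ if $G$ has a model of $H$ with $s\in X_x$ and $t\in X_y$. This relation is transitive.

Given networks $M_1,M_2$ with terminals $(s_1,t_1)$ and $(s_2,t_2)$, we form two networks from their disjoint union.

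- For $\operatorname{ser}(M_1,M_2)$, identify $t_1$ with $s_2$ and add the edge $s_1t_2$. The terminals are $(s_1,t_2)$.
- For $\operatorname{par}(M_1,M_2)$, identify $t_1$ with $t_2$ and add the edge $s_1s_2$. The terminals are $(s_1,t_1)$.

Each is a triangle in which two of the edges have been replaced by $M_1$ and $M_2$.

**2.1.** *Let $\sigma\in\{\operatorname{ser},\operatorname{par}\}$.*

*(i) $M_i\preceq\sigma(M_1,M_2)$ for $i=1,2$.*

*(ii) If $L_1\preceq M_1$ and $L_2\preceq M_2$, then $\sigma(L_1,L_2)\preceq\sigma(M_1,M_2)$.*

*Proof.* (i) In $\operatorname{ser}(M_1,M_2)$, contract $M_{3-i}$ to a single vertex. In $\operatorname{par}(M_1,M_2)$, the subgraph $M_1$ already has the right terminals, and so does $M_2$ once $s_1s_2$ is contracted.

(ii) Take the two models together, and merge the two branch sets that contain the identified vertex. The added edge of $\sigma(M_1,M_2)$ represents the added edge of $\sigma(L_1,L_2)$. ∎

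By definition, $\nabla_{b+1}=\operatorname{ser}(\nabla_b,\nabla_b)$. Define the companion networks
$$A_0:=\nabla_0,\qquad A_{a+1}:=\operatorname{par}(A_a,A_a).$$
Both $A_1$ and $\nabla_1$ are triangles.

**2.2.** *$\Gamma_\ell^+$ is a subgraph of $A_{2\ell}$.*

*Proof.* The second terminal of $A_a$ is adjacent to all other vertices. Deleting it leaves a tree $F_a$, which we root at the first terminal. The tree $F_{a+1}$ arises from $F_a$ by giving the root a new child whose subtree is another copy of $F_a$. Hence the root of $F_{a+2}$ has two children whose subtrees are $F_{a+1}$ and $F_a$, and each of these subtrees contains a copy of $F_a$ with the same root. By induction, $F_{2\ell}$ contains $\Gamma_\ell$ with the same root. Adding back the second terminal gives $\Gamma_\ell^+$. ∎

The next two statements show that 1.3 implies 1.2. Versions of both appear in [3] and [7], and the proof of 2.4 follows [3].

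**2.3.** *$\Gamma_\ell^+$ contains every apex-forest with at most $\ell+2$ vertices as a minor.*

*Proof.* Let $F$ be a tree with at most $\ell+1$ vertices, and let $x\in V(F)$. We claim that $\Gamma_\ell$ has a model of $F$ in which every branch set contains a leaf and $X_x$ contains the root. This suffices, since every forest extends to a tree, and the extra vertex of $\Gamma_\ell^+$ has a neighbour in every branch set.

We use induction on $\ell$. If $F$ has one vertex, take $X_x:=V(\Gamma_\ell)$. Otherwise $\ell\ge1$, and deleting an edge $xy$ splits $F$ into two trees with at most $\ell$ vertices each. Apply induction to these trees, with $x$ and $y$ as the specified vertices, in the two copies of $\Gamma_{\ell-1}$ below the root. Then add the root to $X_x$. ∎

**2.4.** *$\nabla_\ell$ contains every outerplanar graph with at most $\ell+2$ vertices as a minor.*

*Proof.* By adding vertices and edges, we may assume that the graph is a triangulated polygon $H$, where a single edge counts as a degenerate polygon. We show by induction on $\ell$ that $(H,x,y)\preceq\nabla_\ell$ for every boundary edge $xy$.

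This is clear if $H$ is a single edge. Otherwise $\ell\ge1$, and $xy$ lies in a triangle $xyz$. Then
$$(H,x,y)=\operatorname{ser}\big((H',x,z),(H'',z,y)\big),$$
where $H'$ and $H''$ are smaller triangulated polygons with boundary edges $xz$ and $zy$. Apply induction and 2.1(ii). ∎

## 3. Necklaces

For subgraphs or vertex sets $X$ and $Y$, an *$X$–$Y$ path* is a path that meets $X$ exactly in its first vertex and meets $Y$ exactly in its last vertex. The subpath of a path $P$ between $x$ and $y$ is denoted by $xPy$. "Disjoint" always means vertex-disjoint.

A *necklace* is a graph $N=B_1\cup B_2\cup P\cup Q$, where $B_1$ and $B_2$ are disjoint connected graphs, called the *beads*, and $P$ and $Q$ are disjoint $B_1$–$B_2$ paths. We write $N+st$ for $N$ with the edge $st$ added, if it is not already present.

**3.1.** *Let $s$ and $t$ be distinct vertices of a necklace $N$ such that no bead contains both. Then the beads can be numbered and given terminals so that*
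$$\operatorname{ser}(B_1,B_2)\preceq(N+st,s,t)\quad\text{or}\quad\operatorname{par}(B_1,B_2)\preceq(N+st,s,t).$$

*Proof.* Let $p_i$ and $q_i$ be the ends of $P$ and $Q$ in $B_i$.

**Case 1.** *Each of $P$ and $Q$ contains one of $s,t$.* Name the paths so that $s\in V(P)$ and $t\in V(Q)$, and number the beads so that $s\ne p_2$. Contracting each of the paths $P-p_2$ and $Q$ to a vertex turns $(N,s,t)$ into
$$\operatorname{par}\big((B_1,p_1,q_1),(B_2,p_2,q_2)\big).$$

**Case 2.** *One of the paths, say $Q$, contains neither $s$ nor $t$.* Consider the sequence consisting of $B_1$, then the internal vertices of $P$ in order, then $B_2$. The vertices $s$ and $t$ belong to different terms of this sequence. Number the beads so that $s$ comes first.

If $s\in V(B_1)$, put $s_1:=s$. Otherwise contract $p_1Ps$ into $s_1:=p_1$. Likewise, if $t\in V(B_2)$, put $t_2:=t$, and otherwise contract $tPp_2$ into $t_2:=p_2$. The contracted subpaths are disjoint, and $s_1\ne q_1$ and $t_2\ne q_2$. Now contract $Q$. The two beads and the edge $st$ form
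$$\operatorname{ser}\big((B_1,s_1,q_1),(B_2,q_2,t_2)\big),$$
as required. ∎

## 4. Finding Necklaces

We now show that, in the absence of $\Gamma_\ell^+$, there is a necklace whose beads retain almost the full height of a given binary tree minor.

**4.1.** *Let $k,\ell\ge1$. Let $G$ be a 2-connected graph with a $\Gamma_{k+2\ell+3}$ minor and no $\Gamma_\ell^+$ minor, and let $s,t$ be distinct vertices of $G$. Then $G$ contains a necklace $N$ with distinct vertices $s',t'$ such that*

*(i) each bead is 2-connected and has a $\Gamma_k$ minor,*

*(ii) no bead contains both $s'$ and $t'$, and*

*(iii) $(N+s't',s',t')\preceq(G,s,t)$.*

For the rest of this section, fix such a graph $G$ and a model $(X_v)$ of $\Gamma:=\Gamma_{k+2\ell+3}$ in $G$. Since $G$ is connected, we may enlarge the branch sets until they partition $V(G)$.

The *height* of $v\in V(\Gamma)$ is its distance to the leaves below it. Let $G_v$ be the subgraph of $G$ induced by the branch sets of $v$ and all its descendants. If $v$ has height $h$, then $G_v$ has a $\Gamma_h$ minor.

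The branch sets of any subtree of $\Gamma$ together induce a connected subgraph of $G$. So each $G_v$ is connected, and if $w$ is a proper descendant of $v$, then $G_v-V(G_w)$ and $G-V(G_w)$ are non-empty and connected.

**4.2.** *Let $v$ be a non-root vertex of $\Gamma$ of height $h>\ell$. Then there are a descendant $w$ of $v$ of height $h-\ell$ and a 2-connected graph $B$ with $G_w\subseteq B\subseteq G_v$.*

*Proof.* Let $Z:=G-V(G_v)$, and consider the $2^\ell$ descendants $w$ of $v$ of height $h-\ell$. Suppose that each of the graphs $G_w$ has a neighbour in $Z$. These graphs and the branch sets above them in $G_v$ give a model of $\Gamma_\ell$, and $Z$ extends it to a model of $\Gamma_\ell^+$, a contradiction. So we may choose $w$ such that $G_w$ has no neighbour in $Z$.

Let $x\in V(G_w)$. Since $G-x$ is connected, every component of $G_v-x$ contains a vertex with a neighbour in $Z$, and therefore meets $G_v-V(G_w)$. The latter is a connected subgraph of $G_v-x$, so $G_v-x$ has only one component.

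Thus the connected graph $G_w$ contains no cut vertex of $G_v$, and so it lies in a single block $B$ of $G_v$. As $G_w$ has at least three vertices, $B$ is 2-connected. ∎

We use Menger's theorem in the following form: if $X$ and $Y$ are vertex sets of size at least two in a 2-connected graph, then there are two disjoint $X$–$Y$ paths.

*Proof of 4.1.* The four grandchildren $v$ of the root of $\Gamma$ give four disjoint graphs $G_v$. Choose one that contains neither $s$ nor $t$. By 4.2, there are a descendant $w$ of $v$ of height $k+\ell+1$ and a 2-connected graph $B$ with $G_w\subseteq B\subseteq G_v$.

Let $v_1,v_2$ be the children of $w$. They have height $k+\ell$, so by 4.2 each $G_{v_i}$ contains a 2-connected graph $B_i$ with a $\Gamma_k$ minor. Now $B_1$ and $B_2$ are disjoint subgraphs of $B$. Adding two disjoint $B_1$–$B_2$ paths in $B$ gives a necklace $N\subseteq G_v$ that satisfies (i).

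Next take two disjoint $\{s,t\}$–$N$ paths in $G$, say $S$ from $s$ to $s'$ and $T$ from $t$ to $t'$. Suppose that $s'$ and $t'$ lie in the same bead, say $B_1$. The graph $G-V(G_{v_1})$ is connected, avoids $B_1$, and contains both $s$ and $B_2$. It therefore contains an $(S\cup T)$–$N$ path $W$, and $W$ avoids $B_1$. By symmetry, assume that $W$ starts at a vertex $x$ of $S$. Replace $S$ by $sSx\cup W$, and let $s'$ be its new end. We still have two disjoint $\{s,t\}$–$N$ paths, and exactly one of them now ends in $B_1$. Hence we may assume that (ii) holds.

Finally, $G-V(G_v)$ is connected, avoids $N$, and contains $s$ and $t$. So there is an $S$–$T$ path $R$ disjoint from $N$. In $N\cup S\cup T\cup R$, contract $S$ into $s'$, contract $T$ into $t'$, and contract $R$ to a single edge. This proves (iii). ∎

## 5. Proof of Main Theorems

All three theorems follow from one statement about networks.

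**5.1.** *Let $\ell,a,b\ge1$. Let $G$ be a 2-connected graph with a $\Gamma_{(2\ell+3)(a+b-2)}$ minor and no $\Gamma_\ell^+$ minor. Then for all distinct $s,t\in V(G)$,*
$$A_a\preceq(G,s,t)\quad\text{or}\quad\nabla_b\preceq(G,s,t).$$

*Proof.* Fix $\ell$ and use induction on $a+b$. Since $G$ is 2-connected, it has a cycle through $s$ and $t$, and this cycle can be contracted to a triangle while keeping $s$ and $t$ distinct. This settles the cases $a=1$ and $b=1$.

Now let $a,b\ge2$, and put $k:=(2\ell+3)(a+b-3)\ge1$. By 4.1 and 3.1, $G$ has 2-connected subgraphs $B_1,B_2$, each with a $\Gamma_k$ minor, that can be given terminals so that
$$\operatorname{ser}(B_1,B_2)\preceq(G,s,t)\quad\text{or}\quad\operatorname{par}(B_1,B_2)\preceq(G,s,t).\tag{$*$}$$

Let $i\in\{1,2\}$. By 2.1(i) we have $B_i\preceq(G,s,t)$, so we may assume that $A_a\not\preceq B_i$ and $\nabla_b\not\preceq B_i$. As a subgraph of $G$, the graph $B_i$ has no $\Gamma_\ell^+$ minor. The induction hypothesis for $(a-1,b)$ therefore gives $A_{a-1}\preceq B_i$, and the induction hypothesis for $(a,b-1)$ gives $\nabla_{b-1}\preceq B_i$. By 2.1(ii),
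$$\nabla_b\preceq\operatorname{ser}(B_1,B_2)\quad\text{and}\quad A_a\preceq\operatorname{par}(B_1,B_2).$$
Together with $(*)$, this completes the proof. ∎

Here are 1.4, 1.3 and 1.2, in that order, with explicit bounds.

**5.2.** *Let $\ell\ge1$ and $k\ge6\ell^2+5\ell-6$. If a 2-connected graph $G$ has a $\Gamma_k$ minor, then it has a $\Gamma_\ell^+$ minor or a $\nabla_\ell$ minor.*

*Proof.* Suppose that $G$ has no $\Gamma_\ell^+$ minor. Since $k\ge(2\ell+3)(3\ell-2)$, we may apply 5.1 with $a=2\ell$, $b=\ell$ and any two terminals. By 2.2, $G$ has no $A_{2\ell}$ minor, so it has a $\nabla_\ell$ minor. ∎

**5.3.** *Let $\ell\ge1$. If a 2-connected graph $G$ has pathwidth at least $2^{6\ell^2+5\ell-5}-2$, then it has a $\Gamma_\ell^+$ minor or a $\nabla_\ell$ minor.*

*Proof.* For $k=6\ell^2+5\ell-6$, the stated bound equals $|V(\Gamma_k)|-1$. So $G$ has a $\Gamma_k$ minor by 1.1, and 5.2 applies. ∎

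**5.4.** *Let $\ell\ge1$. Let $H_1$ be an apex-forest and $H_2$ an outerplanar graph, each with at most $\ell+2$ vertices. If a 2-connected graph has pathwidth at least $2^{6\ell^2+5\ell-5}-2$, then it has an $H_1$ minor or an $H_2$ minor.*

*Proof.* Combine 5.3 with 2.3 and 2.4. ∎

**Remark.** The bound in 5.4 becomes polynomial if two later results are used in place of 1.1. Liu and Yoo [8] proved that a graph excluding an apex-forest $H_1$ as a minor has treewidth at most $|V(H_1)|-2$. Groenland, Joret, Nadara and Walczak [6] proved that a graph of treewidth $t-1$ has pathwidth at most $th+1$ or contains a subdivision of $\Gamma_{h+1}$. With $\ell$, $H_1$ and $H_2$ as in 5.4, it follows from 5.2 that a 2-connected graph with no $H_1$ minor and no $H_2$ minor has pathwidth at most $(\ell+1)(6\ell^2+5\ell-7)+1$. A cubic bound follows in the same way from the value of $k$ in [7].
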